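# A short proof of cocycle rigidity for abelian partially hyperbolic algebraic actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. J. Wang proved that the twisted cohomological equation of a partially hyperbolic element of a semisimple group $G$, or of $G\ltimes V$, has tame solutions in unitary representations with a spectral gap. From this she deduced cocycle rigidity of higher-rank abelian actions. We give a short proof of these results in full generality. One geometric series bounds every derivative of the solution in $\mathcal H^{-1}$, and an integration by parts gives the Sobolev estimate. The proof loses two derivatives, whatever the group and the element.

## 1. Results

### 1.1. Setting

Let $G$ be a connected semisimple Lie group with finite centre and no compact factors, and let $G_i$ be its simple factors. Let $\mathbb G=G\ltimes_\rho V$, where $\rho$ is a finite-dimensional real representation. We allow $V=0$. Write $\mathfrak g$ for the Lie algebra of $\mathbb G$ and $\bar s\in G$ for the image of $s\in\mathbb G$.

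Fix a basis $(X_i)$ of $\mathfrak g$. For a unitary representation $(\pi,\mathcal H)$ of $\mathbb G$ and an integer $k\ge0$, let $\mathcal H^k$ be the Hilbert space of $C^k$ vectors, with norm
$$\|u\|_k^2=\sum_{j=0}^k\ \sum_{i_1,\dots,i_j}\|X_{i_1}\cdots X_{i_j}u\|^2 .$$
A *distribution* is a continuous antilinear functional on $\mathcal H^\infty$. The space $\mathcal H^{-1}$ consists of the distributions for which
$$\|u\|_{-1}=\sup\{|\langle u,w\rangle| : w\in\mathcal H^\infty,\ \|w\|_1\le1\}$$
is finite.

A unitary representation of $G$ has *strong spectral gap* if its restriction to each $G_i$ is isolated from the trivial representation, that is, has no almost invariant vectors. We call $\pi$ *admissible* if it satisfies one of the two hypotheses of [W]:

- $\mathbb G=G$ and $\pi$ has strong spectral gap; or
- $V^{G_i}=0$ for every $i$, and $\pi$ has no nonzero $V$-fixed vector.

An element $a\in\mathbb G$ is *partially hyperbolic* if $\operatorname{Ad}(a)$ has an eigenvalue off the unit circle. Write $\exp H_a$ for the hyperbolic Jordan component of $\bar a$. Commuting elements $a,b$ are *independent* if $H_a$ and $H_b$ are linearly independent. This is the meaning of "linearly independent" in [W]; see Lemma 5.1 and §6.3 there.

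A *twist* is a bounded invertible operator $T$ on $\mathcal H$ that commutes with $\pi$ and satisfies $\|T^n\|\le\kappa(1+|n|)^\kappa$ for some $\kappa$ and all $n\in\mathbb Z$. The basic example is a scalar $\lambda\in U(1)$, with $\kappa=1$.

### 1.2. The theorems

**Theorem 1.** *Let $\pi$ be admissible, $a$ partially hyperbolic, $T$ a twist, and $m\ge3$. Put $\partial_a=\pi(a)-T$. For $h\in\mathcal H^1$ the series*
$$Sh=\sum_{n\in\mathbb Z}T^{-n-1}\pi(a^n)h$$
*converges in $\mathcal H^{-1}$, and the following hold.*

**(a)** *The operator $\partial_a$ is injective on $\mathcal H^1$, and $S\partial_af=0$ for all $f\in\mathcal H^1$.*

**(b)** *If $h\in\mathcal H^m$ and $Sh=0$, then $\partial_af=h$ has a solution $f\in\mathcal H^{m-2}$ with*
$$\|f\|_{m-2}\le C\|h\|_m .$$
*For given $\pi$, $m$ and $\kappa$, one constant $C$ serves for all $a$ in any compact set of partially hyperbolic elements.*

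**(c)** *Suppose $h\in\mathcal H^\infty$ is annihilated by every bounded functional on $\mathcal H^1$ that vanishes on $\partial_a\mathcal H^1$. Then $\partial_af=h$ has a solution $f\in\mathcal H^\infty$.*

**(d)** *Let $a,b$ be commuting and independent, let $T'$ be a twist commuting with $T$, and put $\partial_b=\pi(b)-T'$. If $f,h\in\mathcal H^m$ satisfy $\partial_af=\partial_bh$, then there is $p\in\mathcal H^{m-2}$ with*
$$\partial_ap=h,\qquad \partial_bp=f,\qquad \|p\|_{m-2}\le C\|h\|_m,$$
*where $C$ is the constant in (b).*

Partial hyperbolicity is an open condition, and so is independence among commuting pairs (§2.1). Taking scalar twists therefore gives Theorems 2.2 and 2.3 of [W], including their uniformity under perturbation. In the notation of that paper, $m_0=3$ and $\sigma=2$, and the size $\delta$ of the allowed perturbation does not depend on $m$.

For the application, let $\Gamma\subset G$ be an irreducible lattice. Suppose that $V=\mathbb R^N$ with $N\ge0$, that $\rho(\Gamma)$ preserves $\mathbb Z^N$, and that $V^G=0$. Give
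$$M=\mathbb G/(\Gamma\ltimes\mathbb Z^N)$$
its invariant probability measure. These are the symmetric ($N=0$) and twisted symmetric space examples. They need not be compact. For a compact subgroup $L\subset\mathbb G$, we regard functions on $L\backslash M$ as $L$-invariant functions on $M$.

**Theorem 2.** *Let $A\subset\mathbb G$ be an abelian subgroup containing an independent pair $a,b$, and let $L$ be a compact subgroup centralizing $A$. Let $\psi:A\to GL(E)$ be a finite-dimensional real or complex representation all of whose eigenvalues have modulus one. Let $m\ge3$, and let $\beta_s:L\backslash M\to E$, for $s\in A$, be maps of class $\mathcal H^m$ satisfying*
$$\beta_{st}(x)=\beta_s(tx)+\psi(s)\beta_t(x).$$
*Then there is $p:L\backslash M\to E$ of class $\mathcal H^{m-2}$, with $\|p\|_{m-2}\le C\|\beta_a\|_m$, such that*
$$\beta_s(x)=p(sx)-\psi(s)p(x)+\int_M\beta_s\qquad(s\in A).$$

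The higher-rank actions of [W, §6.3] contain independent pairs. Taking $\psi$ trivial, or $\psi=\operatorname{Ad}$ on the neutral subspace of $A$, gives the two parts of [W, Theorem 2.5]. The versions for flows are in §6.

### 1.3. Previous work and what is new

Katok and Spatzier [KS1, KS2] proved smooth cocycle rigidity for standard actions whose hyperbolic directions generate the tangent space. We use their forward and backward series and their "higher-rank trick". For the geometric approach to such actions, see [VW].

Wang [W] removed the generation hypothesis and worked in general unitary representations. To my knowledge, hers is the only earlier proof in this generality. Her later paper [W3] uses Mackey theory to treat $(X+c)f=h$ for real $c\ne0$ and $X$ in a split Cartan subalgebra, and refers to [W] for $c=0$.

The following table compares the proof in [W] with the present one.

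| In [W] | Here |
|---|---|
| The ideal generated by the hyperbolic directions, and its stability under perturbation | Not needed |
| Separate estimates for hyperbolic derivatives, mixed derivatives, brackets, the norm of the solution, and directions outside the ideal | One identity, (7) |
| Elliptic regularity theorems | Integration by parts (Lemma 3) |
| Normal forms for elements and commuting pairs in $G\ltimes V$ | One decay estimate on all of $\mathbb G$ (Proposition 4) |
| Induction over Jordan blocks for $\operatorname{Ad}$-twisted cocycles | Not needed |
| A loss of derivatives that, in the proof, grows with the ratios of the Lyapunov exponents | A loss of two derivatives |

The idea of using exponential mixing to bound derivatives of all orders in one negative norm is not new. It appears in Fisher–Kalinin–Spatzier [FKS] and Gorodnik–Spatzier [GS]. The version closest to ours is Spatzier–Yang [SY, Lemma 3.3], where the forward or backward series is chosen separately for each differential monomial. Those papers concern tori and compact nilmanifolds, and recover smoothness by Euclidean analysis.

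What is new here is that this idea suffices for all of Wang's theorems, once it is combined with Lemma 3, the locally uniform splitting (6), and Proposition 4. The proof of Proposition 4 uses a majorization in the style of Herz [H] and an argument of Furstenberg [F]. For elements of the subgroup $G\subset G\ltimes V$, decay was proved in [W2].

### 1.4. Quoted results

Besides textbook facts, we use two published theorems. Both are also inputs to [W], and neither concerns cohomological equations. Let $d$ be a right-invariant Riemannian metric on $G$ that is bi-invariant under a maximal compact subgroup.

**Fact A** (Kleinbock–Margulis [KM, Appendix]). *If a unitary representation $\sigma$ of $G$ has strong spectral gap, then there are $C,\gamma>0$ such that*
$$|\langle\sigma(g)u,w\rangle|\le Ce^{-\gamma d(e,g)}\|u\|_{\rm Lip}\|w\|_{\rm Lip}\qquad(g\in G),$$
*where $\|u\|_{\rm Lip}=\|u\|+\sup_{g\ne e}\|\sigma(g)u-u\|/d(e,g)$.*

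**Fact B** (see the introduction of [KeS] and the references there). *If $\Gamma\subset G$ is an irreducible lattice, then the space $L^2_0(G/\Gamma)$ of functions of mean zero has strong spectral gap.*

Fact B is used only for Theorem 2.

## 2. Preliminaries

### 2.1. A length function

For $s\in\mathbb G$ put
$$\ell(s)=\Big(\sum_\alpha(\log|\alpha|)^2\Big)^{1/2},$$
where $\alpha$ runs over the eigenvalues of $\operatorname{Ad}(s)$ with multiplicity. The function $\ell$ is continuous, satisfies $\ell(s^n)=|n|\ell(s)$, and is positive exactly on the partially hyperbolic elements.

The actions of $\operatorname{Ad}(s)$ on $V$ and on $\mathfrak g/V$ depend only on $\bar s$. Also $\|\operatorname{Ad}(g)^{\pm1}\|\le e^{Cd(e,g)}$ for $g\in G$. Hence
$$\ell(s)=\ell(\bar s)\le C\,d(e,\bar s).\tag{1}$$

If $a$ and $b$ commute, then
$$\ell(a^nb^k)^2=\operatorname{tr}\big(\operatorname{ad}(nH_a+kH_b)^2\big)$$
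is a quadratic form in $(n,k)$. It is positive definite on $\mathbb R^2$ exactly when $a,b$ are independent. Its coefficients are continuous functions of $\ell(a)$, $\ell(b)$ and $\ell(ab)$, so independence is open among commuting pairs. For an independent pair there is $c>0$ with
$$\ell(a^nb^k)\ge c(|n|+|k|).\tag{2}$$

The only property of $\pi$ that Theorem 1 requires is the existence of $C,\gamma>0$ such that
$$\|\pi(s)u\|_{-1}\le Ce^{-\gamma\ell(s)}\|u\|_1\qquad(s\in\mathbb G,\ u\in\mathcal H^1).\tag{3}$$
We prove (3) for admissible representations in §4.

### 2.2. A regularity lemma

Let $\mathcal U_k$ be the space of elements of degree at most $k$ in the complex enveloping algebra of $\mathfrak g$. It is finite-dimensional and $\operatorname{Ad}$-invariant. Fix a norm $|\cdot|$ on it.

Twists, the operators $\pi(s)$, and the elements $D\in\mathcal U_k$ act on distributions by duality. These actions are weakly continuous, and
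$$D\,\pi(s)=\pi(s)\,\big(\operatorname{Ad}(s^{-1})D\big).\tag{4}$$
In particular, $\pi(s)$ is bounded on each $\mathcal H^k$ and on $\mathcal H^{-1}$, locally uniformly in $s$.

**Lemma 3.** *Let $\pi$ be any unitary representation, let $k\ge2$, and let $u\in\mathcal H^{-1}$. Suppose that*
$$N(u):=\sup\{\|Du\|_{-1}:D\in\mathcal U_k,\ |D|\le1\}<\infty .$$
*Then $u\in\mathcal H^{k-1}$ and $\|u\|_{k-1}\le C_kN(u)$, with $C_k$ independent of $\pi$.*

*Proof.* Put $\Delta=1-\sum X_i^2$. For a smooth vector $v$, integration by parts gives
$$\|v\|_1^2=\langle\Delta v,v\rangle\le\|\Delta v\|_{-1}\|v\|_1 ,$$
so $\|v\|_1\le\|\Delta v\|_{-1}$. If $u$ is smooth, apply this to $v=Du$ for each monomial $D$ of degree at most $k-2$. This gives the lemma for smooth $u$.

In general, let $u_j=\int\phi_j(s)\pi(s)u\,ds$, where $(\phi_j)$ is a smooth nonnegative approximate identity supported in a fixed compact set. Each $u_j$ is a smooth vector. Indeed, the Riesz theorem gives $u=\Delta v$ for some $v\in\mathcal H^1$, and moving $\Delta$ onto $\phi_j$ writes $u_j$ as an average of the vectors $\pi(s)v$ against a test function.

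By (4), $N(\pi(s)u)\le CN(u)$ for $s$ in the compact set. Hence $N(u_j)\le CN(u)$, and the smooth case gives $\|u_j\|_{k-1}\le C_kN(u)$. Since $u_j\to u$ as distributions, any weak limit point of $(u_j)$ in the Hilbert space $\mathcal H^{k-1}$ equals $u$. ∎

## 3. Proof of Theorem 1 for any representation satisfying (3)

Put $U=T^{-1}\pi(a)$, so that $\partial_a=T(U-1)$. By (3) and the polynomial bound on $T^n$, there are $C>0$ and $\theta\in(0,1)$ with
$$\|U^nu\|_{-1}\le C\theta^{|n|}\|u\|_1\qquad(n\in\mathbb Z).\tag{5}$$
Since $\ell$ is continuous, the same $C$ and $\theta$ work in a neighbourhood of $a$. In particular, $S=\sum_nU^nT^{-1}$ is a bounded operator from $\mathcal H^1$ to $\mathcal H^{-1}$.

**Proof of (a).** Let $f\in\mathcal H^1$. If $\partial_af=0$, then $f=U^nf\to0$ in $\mathcal H^{-1}$, so $f=0$. For any $f\in\mathcal H^1$, the series $S\partial_af=\sum_n(U^{n+1}f-U^nf)$ telescopes to $0$.

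**Proof of (b).** Put $u=T^{-1}h$. Since $Sh=0$, we may define $f\in\mathcal H^{-1}$ by either of the two series
$$f=-\sum_{n\ge0}U^nu=\sum_{n<0}U^nu .$$
Then $(U-1)f=u$, that is, $\partial_af=h$.

Let $R$ be the operator $\operatorname{Ad}(a^{-1})$ on the finite-dimensional space $\mathcal U_{m-1}$. Choose $r\in(\theta,\theta^{-1})$ so that $R$ has no eigenvalue of modulus $r$. Let $P$ be the spectral projection for the eigenvalues of modulus less than $r$. The residue theorem gives
$$K_n:=\frac1{2\pi\sqrt{-1}}\oint_{|z|=r}z^n(z-R)^{-1}dz=\begin{cases}R^nP,&n\ge0,\\-R^n(1-P),&n<0.\end{cases}\tag{6}$$
Thus $\|K_n\|\le Cr^n$. By continuity of the resolvent on the circle, the same $r$ and $C$ work in a neighbourhood of $a$.

Now let $D\in\mathcal U_{m-1}$. Apply $PD$ to the first series for $f$, apply $(1-P)D$ to the second, and add. By (4), we obtain the identity of distributions
$$Df=-\sum_{n\in\mathbb Z}U^n\,(K_nD)\,u.\tag{7}$$
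Since $K_nD$ has degree at most $m-1$, we have $\|(K_nD)u\|_1\le Cr^n|D|\,\|h\|_m$. So (5) gives
$$\|Df\|_{-1}\le C\sum_{n\in\mathbb Z}\theta^{|n|}r^n\,|D|\,\|h\|_m\le C'|D|\,\|h\|_m .$$
Lemma 3, with $k=m-1$, shows that $f\in\mathcal H^{m-2}$ and $\|f\|_{m-2}\le C\|h\|_m$. All constants are locally uniform in $a$, and hence uniform on compact sets.

**Proof of (c).** For $w\in\mathcal H^\infty$, the functional $v\mapsto\langle Sv,w\rangle$ is bounded on $\mathcal H^1$. By (a), it vanishes on $\partial_a\mathcal H^1$. The hypothesis therefore gives $Sh=0$. The solution constructed in (b) does not depend on $m$, so it is smooth.

**Proof of (d).** By (a), $\partial_bSh=S\partial_bh=S\partial_af=0$. Thus $Sh$ is fixed by $(T')^{-1}\pi(b)$, and for every $k\ge0$,
$$Sh=\sum_{n\in\mathbb Z}\pi(a^nb^k)\,T^{-n-1}(T')^{-k}h .$$
By (2), (3) and the polynomial bounds on the twists, there is $\varepsilon>0$ such that
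$$\|Sh\|_{-1}\le C\sum_{n\in\mathbb Z}e^{-\varepsilon(|n|+k)}\|h\|_1 .$$
Letting $k\to\infty$ gives $Sh=0$.

By (b), there is $p\in\mathcal H^{m-2}$ with $\partial_ap=h$ and the stated bound. Finally,
$$\partial_a(\partial_bp-f)=\partial_bh-\partial_af=0 .$$
Since $\partial_bp-f\in\mathcal H^1$, part (a) gives $\partial_bp=f$. ∎

## 4. The decay estimate

Let $Q$ be the projection-valued measure of $\pi|_V$ on the dual space $V^*$. Thus
$$\pi(v)=\int_{V^*} e^{\sqrt{-1}\,\xi(v)}\,dQ(\xi),\qquad \pi(g)Q(B)\pi(g)^{-1}=Q(gB)$$
for $v\in V$, $g\in G$ and Borel sets $B\subset V^*$. Let $F_i\subset V^*$ be the subspace of $G_i$-fixed vectors.

**Proposition 4.** *Estimate (3) holds in each of the following cases:*

1. *$V$ acts trivially and $\pi|_G$ has strong spectral gap;*
2. *$Q(F_i)=0$ for every $i$.*

This covers all admissible representations, and so completes the proof of Theorem 1. Indeed, if $V^{G_i}=0$ then $F_i=0$ by complete reducibility, and $Q(\{0\})$ is the projection onto the $V$-fixed vectors.

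*Proof.* Integration along paths in $G$ gives $\|u\|_{\rm Lip}\le C\|u\|_1$. Case 1 therefore follows from Fact A and (1).

In case 2 we may assume that $\mathcal H$ is nonzero and separable. For if (3) failed with $C=\gamma^{-1}=n$ for every $n$, countably many vectors would witness this, and they generate a separable subrepresentation.

Choose a probability measure $\mu$ on $V^*$ with the same null sets as $Q$. It is quasi-invariant under $G$, so $G$ has a unitary representation on $L^2(\mu)$ given by
$$\sigma(g)\varphi=(dg_*\mu/d\mu)^{1/2}\,\varphi\circ g^{-1}.$$

*Step 1: $\sigma$ has strong spectral gap.* Suppose that unit vectors $\varphi_n$ are almost invariant under $G_i$. The probability measures $\nu_n=|\varphi_n|^2\mu$ satisfy
$$\|g_*\nu_n-\nu_n\|\le2\|\sigma(g)\varphi_n-\varphi_n\|\to0\qquad(g\in G_i).$$
They give no mass to $F_i$, so they push forward to the compact projective space $\mathbb P(V^*/F_i)$. A weak limit point there is a $G_i$-invariant probability measure $\nu$.

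If $g\in G_i$ acts unipotently, then $g^nx$ is polynomial in $n$ for each $x\in V^*/F_i$. Every orbit of $g$ in projective space therefore converges to a line of $g$-fixed vectors. By Poincaré recurrence, the support of $\nu$ consists of such lines. The noncompact simple group $G_i$ is generated by unipotent elements, so it fixes a nonzero vector of $V^*/F_i$. This contradicts complete reducibility.

*Step 2: $\sigma$ majorizes $\pi$.* For $u,w\in\mathcal H$, let $[u,w]\in L^1(\mu)$ be the density of the measure $B\mapsto\langle Q(B)u,w\rangle$. Put $u^\sharp=[u,u]^{1/2}\in L^2(\mu)$. The Cauchy–Schwarz inequality gives $|[u,w]|\le u^\sharp w^\sharp$ almost everywhere. Hence
$$\|u^\sharp\|=\|u\|,\qquad|\langle u,w\rangle|\le\langle u^\sharp,w^\sharp\rangle,\qquad\|u^\sharp-w^\sharp\|\le\|u-w\|,$$
where the third statement follows from the first two by expanding the squares.

The operators $\pi(v)$, $v\in V$, commute with $Q$. Together with the covariance of $Q$ under $G$, this gives
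$$(\pi(s)u)^\sharp=\sigma(\bar s)u^\sharp\qquad(s\in\mathbb G).$$
It follows that $\|u^\sharp\|_{\rm Lip}\le\|u\|_{\rm Lip}\le C\|u\|_1$ for $u\in\mathcal H^1$. Applying Fact A to $\sigma$, we get
$$|\langle\pi(s)u,w\rangle|\le\langle\sigma(\bar s)u^\sharp,w^\sharp\rangle\le Ce^{-\gamma d(e,\bar s)}\|u\|_1\|w\|_1 .$$
By (1), this proves (3). ∎

## 5. Proof of Theorem 2

Let $\pi(s)f=f\circ s^{-1}$ on $L^2_0(M)$. We first check (3). The space $M$ is a torus bundle over $G/\Gamma$, and
$$L^2_0(M)=L^2_0(G/\Gamma)\oplus\mathcal K,$$
where $\mathcal K$ consists of the functions with mean zero on almost every fibre. By Fact B, case 1 of Proposition 4 applies to the first summand.

We show that case 2 applies to $\mathcal K$. Let $\Xi\subset V^*$ be the lattice of characters trivial on $\mathbb Z^N$. The fibre over $g\Gamma$ is the $V$-space $V/\rho(g)\mathbb Z^N$. Fourier expansion on the fibres therefore shows that, on $\mathcal K$, the measure $Q$ is carried by $G\cdot(\Xi\setminus\{0\})$.

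Since $F_i$ is $G$-invariant, it suffices to prove $\Xi\cap F_i=\{0\}$. If $\xi\in\Xi\cap F_i$, then $\Gamma G_i\,\xi\subset\Xi$. By irreducibility $\Gamma G_i$ is dense in $G$, so $G\xi\subset\Xi$. As $G$ is connected, it fixes $\xi$. Now $V^G=0$ and complete reducibility give $\xi=0$.

Estimate (3) passes to finite direct sums. Complexifying $E$ if necessary, we conclude that §3 applies to $\mathcal H=L^2_0(M)\otimes E$. Each $\psi(s)$ is a twist on this space, because its eigenvalues have modulus one.

The averages $\int_M\beta_s$ form a constant cocycle. Subtracting it, we may assume $\beta_s\in\mathcal H^m$. Put $d_s=\pi(s^{-1})-\psi(s)$. These operators commute, and the identity $\beta_{st}=\beta_{ts}$ says that
$$d_s\beta_t=d_t\beta_s\qquad(s,t\in A).$$
Theorem 1(d), applied to the independent pair $a^{-1},b^{-1}$, gives $p\in\mathcal H^{m-2}$ with $d_ap=\beta_a$ and the required estimate. For every $s\in A$,
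$$d_a(d_sp-\beta_s)=d_s\beta_a-d_a\beta_s=0 .$$
Since $d_a$ is injective on $\mathcal H^1$, we get $d_sp=\beta_s$.

For $l\in L$, the vector $\pi(l)p$ solves the same equation $d_ap=\beta_a$. By injectivity, $p$ is $L$-invariant. If $E$ is real, the same argument with complex conjugation shows that $p$ is real. ∎

By local Sobolev embedding, $p$ is continuous when $m>2+\frac12\dim M$. It is smooth if $\beta_a$ is of class $\mathcal H^\infty$.

## 6. Complements

### 6.1. Flows

Corollaries 4.6 and 5.4 of [W] also follow, with a loss of two derivatives. Let $Y\in\mathfrak g$ be such that $a=\exp Y$ is partially hyperbolic, and take $T=1$. Put
$$I_Y=\int_0^1\pi(\exp tY)\,dt .$$
This operator is bounded on each $\mathcal H^m$, locally uniformly in $Y$. Moreover $YI_Y=\pi(a)-1$, and
$$SI_Yh=\int_{\mathbb R}\pi(\exp tY)h\,dt\qquad(h\in\mathcal H^1).$$

*Necessity.* If $h=Yf$ with $f\in\mathcal H^1$, then
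$$\int_{t_0}^{t_1}\pi(\exp tY)h\,dt=\pi(\exp t_1Y)f-\pi(\exp t_0Y)f .$$
By (3), this tends to $0$ in $\mathcal H^{-1}$ as $t_0\to-\infty$ and $t_1\to\infty$. In particular, for smooth $w$ the functionals $h\mapsto\langle SI_Yh,w\rangle$, which are bounded on $\mathcal H^1$, are $Y$-invariant.

*Sufficiency.* Suppose these functionals vanish on $h\in\mathcal H^m$, that is, $SI_Yh=0$. Theorem 1(b) solves $(\pi(a)-1)f=I_Yh$ with $\|f\|_{m-2}\le C\|h\|_m$. The solution is
$$f=-\int_0^\infty\pi(\exp tY)h\,dt,$$
so $Yf=h$.

*Cocycles.* Suppose that $[Y,Z]=0$, that $\exp Y$ and $\exp Z$ are independent, and that $Yf=Zh$ with $f,h\in\mathcal H^m$. Applying $I_YI_Z$ gives
$$(\pi(\exp Y)-1)I_Zf=(\pi(\exp Z)-1)I_Yh .$$
Theorem 1(d) gives $p$ with $\|p\|_{m-2}\le C\|h\|_m$ and
$$(\pi(\exp Y)-1)p=I_Yh,\qquad(\pi(\exp Z)-1)p=I_Zf .$$
By Theorem 1(a), both obstructions vanish and $p$ is the only solution in $\mathcal H^1$ of either equation. The previous paragraph then gives $Yp=h$ and $Zp=f$.

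### 6.2. Dependence on the representation

The constant in Theorem 1 depends on $\pi$ only through the constants in (3). In case 2 of Proposition 4, these can be chosen to depend only on $\mathbb G$. Otherwise, a direct sum of representations violating (3) with $C=\gamma^{-1}=n$, for $n=1,2,\dots$, would contradict the proposition. The same argument applies in case 1 when every $G_i$ has property (T).

In general, dependence on the gap is unavoidable, although the notation of [W] suppresses it. For $G=SL(2,\mathbb R)^2$, take tensor products $\pi_n$ of complementary series representations tending to the trivial representation. Smoothing almost invariant unit vectors with a fixed test function gives $f_n$ with $\|f_n\|\to1$ and $\|\pi_n(a)f_n-f_n\|_m\to0$.
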